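\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\rr}{\mathsf r}
\newcommand{\ov}{\overline}

\title{Freiman's $3k-4$ theorem for popular sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A+_iB$ consist of the sums having at least $i$ representations in $A+B$. Pollard's Theorem bounds $\sum_{i=1}^t|A+_iB|$ from below by $t(|A|+|B|-t)$. We describe the pairs that exceed this bound by at most $tg$, throughout the range of Freiman's $3k-4$ Theorem up to a margin linear in $t$. If $A,\,B\subseteq\Z$ and $|A|,\,|B|\ge g+6t$, then each set has at most $t-1$ elements outside an arithmetic progression of which it omits at most $g$ terms. The bounds $t-1$ and $g$ are both sharp, and the margin $6t$ is optimal up to a constant factor. We prove a corresponding inverse theorem modulo a prime $p$, for sets of any density, provided $g\le\varepsilon p$. As an application, we replace the constant $\frac{3+\sqrt5}{2}$ in the robust $3k-4$ theorem of Shao and Xu by the value $3$ that they expected.
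\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic Notation and Concepts}

Throughout, $A$ and $B$ are finite subsets of an abelian group $G$, and $t$ is a positive integer. We write $\rr_{A,B}(x)$ for the number of pairs $(a,b)\in A\times B$ with $a+b=x$, and
\[
A+_tB:=\{x\in G:\ \rr_{A,B}(x)\ge t\}
\]
for the \emph{$t$-popular sumset}. The stabilizer of $A$ is $\mathsf H(A):=\{x\in G:\ x+A=A\}$. Intervals $[u,v]$ consist of integers, and the \emph{length} of a progression is its number of terms. The group of prime order $p$ is denoted by $C_p$.

It is convenient to work with the average
\[
\sigma_t(A,B):=\frac1t\sum_{i=1}^t|A+_iB|=\frac1t\sum_{x\in G}\min\{\rr_{A,B}(x),\,t\}
\]
and with the \emph{excess}
\[
g_t(A,B):=\sigma_t(A,B)-(|A|+|B|-t).
\]
Every finite set $D\subseteq G$ satisfies
\begin{equation}\label{dual}
\sigma_t(A,B)\le |D|+\frac1t\,\bigl|\{(a,b)\in A\times B:\ a+b\notin D\}\bigr|,
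\end{equation}
with equality for $D=A+_tB$. Thus $\sigma_t(A,B)$ is small exactly when some small set contains most of the sums.

\subsection{Classical Theorems}

The two basic extensions of the Cauchy--Davenport Theorem are the following.

\begin{theorem}[Kneser's Theorem \cite{Gry2}]
If $A$ and $B$ are nonempty and $H=\mathsf H(A+B)$, then $|A+B|\ge|A+H|+|B+H|-|H|$.
\end{theorem}

\begin{theorem}[Pollard's Theorem \cite{Pol}]
If $A,\,B\subseteq C_p$ with $|A|,\,|B|\ge t$ and $|A|+|B|-t\le p$, then $g_t(A,B)\ge0$.
\end{theorem}

Reduction modulo a large prime shows that $g_t(A,B)\ge0$ for $A,\,B\subseteq\Z$ with $|A|,\,|B|\ge t$. For $t=1$, the integer pairs of positive excess are described by a theorem of Freiman, extended to distinct summands by Lev and Smeliansky, Stanchescu, and Bardaji and Grynkiewicz (see \cite{Fre,LS,BG} and \cite[Chapter 7]{Gry2}).

\begin{theorem}[$3k-4$ Theorem]\label{classical}
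Let $A,\,B\subseteq\Z$ be nonempty with $|A+B|=|A|+|B|-1+g$ and $|A|,\,|B|\ge g+3$. Then there are progressions $P_A\supseteq A$, $P_B\supseteq B$ and $P\subseteq A+B$ of common difference such that $|P_A\setminus A|,\,|P_B\setminus B|\le g$ and $|P|\ge|A|+|B|-1$.
\end{theorem}

\subsection{Generalizing the $3k-4$ Theorem to Popular Sums}

Work on Pollard's Theorem in general abelian groups has concentrated on negative excess, which is the range of Kneser's Theorem. We will use the following part of a theorem of Grynkiewicz.

\begin{theorem}[Grynkiewicz \cite{Gry1,Gry2}]\label{KP}
Let $A$ and $B$ be finite subsets of an abelian group with $|A|,\,|B|\ge t$. If
\[
\sum_{i=1}^t|A+_iB|<t|A|+t|B|-2t^2+3t-2,
\]
then $A+_tB=A'+B'$ for some $A'\subseteq A$ and $B'\subseteq B$ with $|A\setminus A'|+|B\setminus B'|\le t-1$.
\end{theorem}

Grynkiewicz and Wang \cite{GW} recently showed that, for $t\ge2$, the term $-2t^2+3t-2$ may be replaced by $-\frac43t^2+\frac23t$. Their paper is the starting point for this one. Here we turn to the other side of Pollard's bound and ask for a common generalization of the theorems of Pollard and Freiman.

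Several partial answers are known. Nazarewicz, O'Brien, O'Neill and Staples \cite{NOOS} determined the cases of equality in Pollard's Theorem. Mazur \cite{Maz} treated $A=B\subseteq\Z$ with $\sigma_t(A,A)<\frac94|A|$ and $t$ small, and also obtained a result near equality for $A=B\subseteq C_p$ \cite{Maz2}. Near equality in compact connected groups is studied in \cite{Tao,CI}. Building on work of Lev \cite{Lev}, Shao and Xu proved the following (see \cite{CCSW} for sets of different sizes).

\begin{theorem}[Shao and Xu \cite{SX}]\label{SXthm}
Let $A,\,B\subseteq\Z$ with $|A|=|B|=n\ge3$, let $0<\delta<\delta_0:=\frac{\sqrt5-1}{2}$, and let $t\le2^{-10}(\delta_0-\delta)^2n$. If $\sigma_t(A,B)\le(2+\delta)n$, then there are progressions of common difference and length at most $(1+\delta)n+10\sqrt{tn}$ containing all but $2\sqrt{tn}$ elements of $A$ and $B$, respectively.
\end{theorem}

This stops at doubling $\frac{3+\sqrt5}{2}\approx2.618$. Shao and Xu expected the correct constant to be $3$ and proved their restricted sumset theorem with that constant when $B=-A$. Shao's later theorem \cite{Shao} yields any fixed constant below $3$, but it depends on the arithmetic removal lemma and so requires $t/n$ to be extremely small.

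Our main result reaches the constant $3$ with only a linear loss in $t$. It allows any ratio between $|A|$ and $|B|$, and it replaces the error terms of order $\sqrt{tn}$ by exact bounds.

\begin{theorem}\label{mainZ}
Let $t$ be a positive integer, let $g\ge0$ be real, and let $A,\,B\subseteq\Z$ be finite subsets with $|A|,\,|B|\ge g+6t$. If
\begin{equation}\label{hyp}
\sum_{i=1}^t|A+_iB|\le t|A|+t|B|-t^2+tg,
\end{equation}
then there are progressions $P_A$, $P_B$ and $P$ of common difference such that
\[
|X\setminus P_X|\le t-1\quad\text{and}\quad|P_X\setminus X|\le g\qquad\text{for }X\in\{A,B\},
\]
while $P\subseteq A+_tB$ and $|P|\ge|A|+|B|-7t+6$.
\end{theorem}

For $|A|\ge|B|\ge t$, the theorem applies whenever $\sum_{i=1}^t|A+_iB|\le t|A|+2t|B|-7t^2$. For $t=1$, it is Theorem \ref{classical} with $g+6$ in place of $g+3$. We use it to obtain an inverse theorem in Pollard's original setting.

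\begin{theorem}\label{mainp}
There are absolute constants $K$ and $\varepsilon>0$ with the following property. Let $p$ be prime, let $t$ be a positive integer, let $0\le g\le\varepsilon p$, and let $A,\,B\subseteq C_p$ satisfy \eqref{hyp} together with
\[
|A|,\,|B|\ge g+Kt\quad\text{and}\quad|A|+|B|+2g+Kt\le p.
\]
Then there are progressions $P_A$, $P_B$ and $P$ of common difference such that
\[
|X\setminus P_X|\le51t\quad\text{and}\quad|P_X\setminus X|\le g\qquad\text{for }X\in\{A,B\},
\]
while $P\subseteq A+_tB$ and $|P|\ge|A|+|B|-57t$.
\end{theorem}

Both size conditions are optimal apart from the value of $K$; see Section \ref{sec-further}. In particular, $A+_tB$ may fill almost the whole group. The case $t=1$ is known, with better additive constants \cite[Theorem 21.8]{Gry2}.

\section{Proof of the Main Result}

In this section, $t$ is fixed and $A$ and $B$ are sets of integers. We put $n:=\min\{|A|,|B|\}$ and call $(A,B)$ \emph{admissible} if $n\ge t$ and $g_t(A,B)\le n-6t$. The second condition says that
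\begin{equation}\label{adm}
\sigma_t(A,B)\le|A|+|B|+n-7t.
\end{equation}
By Pollard's Theorem, an admissible pair has $n\ge6t$.

We first find the long progression in $A+_tB$, and only afterwards deduce the structure of $A$ and $B$. The progression is found by induction. Elements that take part in many unpopular sums can be deleted without losing admissibility, and Propositions \ref{extend} and \ref{classes} restore them with no accumulation of errors.

When nothing can be deleted, we reduce modulo the diameter, following Lev and Smeliansky \cite{LS} and the robust versions of their argument in \cite{Lev,SX}. Theorem \ref{KP} takes the place of the estimate responsible for the golden ratio in those two papers. The separation of left and right gaps in \ref{claimC} is adapted from \cite{BG}.

\begin{proposition}\label{count}
Suppose $A+_tB$ contains an interval of length $L$. Let $x_1,\dots,x_t\in A$ be distinct, let $x_1',\dots,x_t'\in A$ be distinct, and suppose $x_i\le x_i'$ for all $i$. Then
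\[
\sigma_t(A,B)\ge|B|+\frac1t\sum_{i=1}^t\min\{x_i'-x_i,\ L\}.
\]
\end{proposition}

\begin{proof}
Let $J=[u+1,v-1]$ be the interval, and put
\[
U_i:=\{s\in x_i+B:\ s\le u\}\ \cup\ J\ \cup\ \{s\in x_i'+B:\ s\ge v\}.
\]
An integer $s$ belongs to at most $\min\{\rr_{A,B}(s),t\}$ of these sets, so $t\sigma_t(A,B)\ge\sum_i|U_i|$. An element $y\in B$ contributes to one of the two outer parts of $U_i$ unless $u-x_i<y<v-x_i'$. This excludes at most $\max\{0,\,L-(x_i'-x_i)\}$ values of $y$. Hence $|U_i|\ge|B|+\min\{x_i'-x_i,L\}$.
\end{proof}

\begin{proposition}\label{extend}
Let $(A,B)$ be admissible. If $A+_tB$ contains an interval of length $|A|+|B|-6t+4$, then it contains one of length $|A|+|B|-6t+5$.
\end{proposition}

\begin{proof}
Extend the given interval to an interval $[u+1,v-1]\subseteq A+_tB$ with $u,\,v\notin A+_tB$, and let $L$ be its length. By \eqref{adm},
\begin{equation}\label{Lbig}
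\sigma_t(A,B)<L+n-t.
\end{equation}
Let $\alpha$ and $\alpha'$ be the $t$-th smallest and $t$-th largest elements of $A$, and define $\beta,\,\beta'\in B$ likewise. Applying Proposition \ref{count} to the $t$ smallest and $t$ largest elements of $A$, we see from \eqref{Lbig} that $\alpha'-\alpha<L$. Similarly, $\beta'-\beta<L$.

If $v\le\alpha+\beta'$, then each of the $t$ sets $A+y$ with $y\in B$ and $y\ge\beta'$ has at least $|A|-t+1$ elements that are at least $v$. This gives $\sigma_t(A,B)\ge L+|A|-t+1$, contrary to \eqref{Lbig}. By this argument and its three symmetric versions, both $\alpha+\beta'$ and $\alpha'+\beta$ lie strictly between $u$ and $v$. Put
\[
u':=\max\{u,\ \alpha+\beta-1\},\qquad v':=\min\{v,\ \alpha'+\beta'+1\},\qquad L':=v'-u'-1.
\]
In each of the four cases for $(u',v')$, the preceding inequalities give
\[
\max\{\alpha'-\alpha,\ \beta'-\beta\}\le L'\le L.
\]

The intervals $[\alpha,u'-\beta]$ and $[\beta,u'-\alpha]$ both have length $w:=u'-\alpha-\beta+1\ge0$, and the map $x\mapsto u'-x$ exchanges them. Either $w=0$ or $u'=u\notin A+_tB$. In both cases,
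\[
|A\cap[\alpha,u'-\beta]|+|B\cap[\beta,u'-\alpha]|\le w+t-1.
\]
In the same way, with $w':=\alpha'+\beta'-v'+1$,
\[
|A\cap[v'-\beta',\alpha']|+|B\cap[v'-\alpha',\beta']|\le w'+t-1.
\]
There remain $L'-(\beta'-\beta)$ integers of $[\alpha,\alpha']$ and $L'-(\alpha'-\alpha)$ integers of $[\beta,\beta']$. Since $w+w'=(\alpha'-\alpha)+(\beta'-\beta)-L'+1$, adding these counts gives
\[
|A|+|B|-4(t-1)=|A\cap[\alpha,\alpha']|+|B\cap[\beta,\beta']|\le L'+2t-1.
\]
Thus $L\ge L'\ge|A|+|B|-6t+5$.
\end{proof}

\begin{proposition}\label{classes}
Let $(A,B)$ be admissible with excess $g$, and let $d\ge1$. Let $A_0$ and $B_0$ be the intersections of $A$ and $B$ with one residue class modulo $d$ each. Suppose $\lambda:=|A\setminus A_0|+|B\setminus B_0|\le t$. Then $\lambda\le t-1$, the pair $(A_0,B_0)$ is admissible, and
\begin{equation}\label{gzero}
t\,g_t(A_0,B_0)\le(t-\lambda)g-4\lambda t.
\end{equation}
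\end{proposition}

\begin{proof}
There are at least $\lambda(n-\lambda)$ pairs in $(A\setminus A_0)\times B_0$ and $A_0\times(B\setminus B_0)$ together. Their sums avoid the residue class of $A_0+B_0$, and no sum occurs more than $\lambda\le t$ times among them. Therefore $t\sigma_t(A,B)\ge t\sigma_t(A_0,B_0)+\lambda(n-\lambda)$, that is,
\[
t\,g_t(A_0,B_0)\le tg-\lambda(n-\lambda-t).
\]
As $n-\lambda-t\ge g+4t$, this proves \eqref{gzero}. Its left side is nonnegative by Pollard's Theorem, so $\lambda\ne t$. Finally, $g_t(A_0,B_0)\le g-4\lambda\le(n-\lambda)-6t$, so $(A_0,B_0)$ is admissible.
\end{proof}

\begin{proposition}\label{longAP}
Let $(A,B)$ be admissible. Then $d$, $A_0$ and $B_0$ can be chosen as in Proposition \ref{classes}, with $\lambda\le t-1$, so that $A_0+_tB_0$ contains a progression of difference $d$ and length $|A_0|+|B_0|-6t+5$.
\end{proposition}

\begin{proof}
We use induction on $|A|+|B|$. Deleting $x$ from $A$ lowers $t\sigma_t(A,B)$ by exactly $|(x+B)\setminus(A+_{t+1}B)|$. If this number is at least $2t$, then the excess drops by at least $1$, so $(A\setminus\{x\},B)$ is admissible. Take the modulus and residue classes supplied for this pair by induction, and use them to define $A_0\subseteq A$ and $B_0\subseteq B$. Then $\lambda\le t$, so Proposition \ref{classes} shows that $\lambda\le t-1$ and that $(A_0,B_0)$ is admissible. Moreover, $A_0+_tB_0$ contains a progression of difference $d$ and length $|A_0|+|B_0|-6t+4$. After translating and dividing by $d$, Proposition \ref{extend} completes this case.

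The same applies to $B$, so we may now assume that
\begin{equation}\label{regular}
|(x+B)\setminus(A+_{t+1}B)|\le2t-1\quad\text{and}\quad|(A+y)\setminus(A+_{t+1}B)|\le2t-1
\end{equation}
for all $x\in A$ and $y\in B$. By translating, rescaling and possibly exchanging the sets, we may also assume that
\[
\min A=\min B=0,\qquad\ell:=\max A\ge\max B,\qquad\gcd(A\cup B)=1.
\]
We will show that $D:=A+_tB$ contains an interval of length $|A|+|B|-2t+1$, which suffices with $d=1$. Let
\[
W:=\{w\in[0,\ell]:\ w\in D\text{ and }w+\ell\in D\}.
\]
Applying \eqref{regular} with $x=0$ and $x=\ell$ gives
\begin{equation}\label{Wbig}
|B\setminus W|\le4t-2.
\end{equation}

\begin{claim}\label{claimA}
$|A|+|B|\ge\ell+2t+2$.
\end{claim}

\begin{proof}[Proof of \ref{claimA}]
Let a bar denote reduction modulo $\ell$, so that $|\ov A|=|A|-1$ and $|\ov B|\ge|B|-1$. The least element of $D$ in a given residue class is not in $W+\ell$, whence $|\ov D|\le|D|-|W|$. Every pair in $\ov A\times\ov B$ with sum outside $\ov D$ lifts to a pair in $A\times B$ with sum outside $D$. Thus \eqref{dual}, \eqref{adm} and \eqref{Wbig} give
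\[
\sigma_t(\ov A,\ov B)\le\sigma_t(A,B)-|W|\le|A|+|B|-3t-2\le|\ov A|+|\ov B|-3t.
\]
By Theorem \ref{KP}, there are $X\subseteq\ov A$ and $Y\subseteq\ov B$, omitting at most $t-1$ elements in total, with $X+Y=\ov A+_t\ov B$. In particular,
\begin{equation}\label{XY}
|X|\ge|A|-t,\qquad|Y|\ge|B|-t,\qquad|X|+|Y|\ge|A|+|B|-t-1,
\end{equation}
and $|X+Y|\le\sigma_t(\ov A,\ov B)\le|X|+|Y|-2t-1$.

Let $H=\mathsf H(X+Y)$ and $\rho=|(X+H)\setminus X|+|(Y+H)\setminus Y|$. Kneser's Theorem yields
\begin{equation}\label{kn}
|X+Y|\ge|X|+|Y|+\rho-|H|,\qquad\text{and hence}\qquad|H|-\rho\ge2t+1.
\end{equation}
Let $A'\subseteq A$ and $B'\subseteq B$ be the preimages of $X$ and $Y$. By a \emph{slice} of $A'$ or $B'$ we mean its nonempty intersection with the preimage of an $H$-coset. Each slice has at least $|H|-\rho\ge t$ elements, and a slice of $A'$ and a slice of $B'$ together have at least $2|H|-\rho$ elements.

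\smallskip
\textbf{Case 1.} $X$ meets at least two $H$-cosets.

Then $|X+Y|>|Y+H|$ by Kneser's Theorem, so some $H$-coset $Q\subseteq X+Y$ is disjoint from $Y$. There are slices of $A'$ and $B'$ whose sumset lies above $Q$. By Pollard's Theorem in $\Z$, the integers above $Q$ therefore contribute at least $2|H|-\rho-t$ to $\sigma_t(A,B)$.

Next consider the residues outside $Q$. The integers above any residue in $\ov A+_t\ov B$ contribute at least $1$. The integers above a residue containing $k\ge1$ elements of $W$ contribute at least $k+1$. No element of $B'$ lies above $Q$, so \eqref{kn}, \eqref{XY} and \eqref{Wbig} give
\begin{align*}
\sigma_t(A,B)&\ge(2|H|-\rho-t)+(|X+Y|-|H|)+|W\cap B'|\\
&\ge|X|+|Y|-t+(|B|-5t+2)\ \ge\ |A|+2|B|-7t+1.
\end{align*}
This contradicts \eqref{adm}.

\smallskip
\textbf{Case 2.} $X$ meets one $H$-coset and $Y$ meets at least two.

The sumsets of $A'$ with the different slices of $B'$ are disjoint. Applying Pollard's Theorem to each of them, we obtain
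\[
\sigma_t(A,B)\ge|B'|+2(|A'|-t)\ge2|A|+|B|-4t-1,
\]
which again contradicts \eqref{adm}.

\smallskip
\textbf{Case 3.} Each of $X$ and $Y$ meets one $H$-coset.

Two representations of the same integer become equal modulo $\ell$ only if their first terms are $0$ and $\ell$. Hence $A+_{t+1}B$ reduces into $\ov A+_t\ov B=X+Y$, which is a single $H$-coset. Since $|B'|>2t-1$, \eqref{regular} shows that each $x\in A$ has $x+y\in A+_{t+1}B$ for some $y\in B'$. Thus $\ov A$ lies in one $H$-coset, and likewise so does $\ov B$. As $0\in A\cap B$ and $\gcd(A\cup B)=1$, this forces $H=\Z/\ell\Z$. Now \eqref{kn} reads $|X|+|Y|-\ell\ge2t+1$, and the claim follows because $|X|\le|A|-1$.
\end{proof}

By the Pigeonhole Principle, for $u\in[-1,\ell]$ and $v\in[0,\ell+1]$ we have
\begin{align}
\rr_{A,B}(u)&\ge|A\cap[0,u]|+|B\cap[0,u]|-(u+1),\label{left}\\
\rr_{A,B}(v+\ell)&\ge|A\cap[v,\ell]|+|B\cap[v,\ell]|-(\ell-v+1).\label{right}
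\end{align}
Call $w\in[0,\ell]$ a \emph{left gap} if $w\notin D$, and a \emph{right gap} if $w+\ell\notin D$.

\begin{claim}\label{claimB}
No $w$ is both a left gap and a right gap, and $|D|\ge\ell+|W|$.
\end{claim}

\begin{proof}[Proof of \ref{claimB}]
By \eqref{left}, \eqref{right} and \ref{claimA}, we have $\rr_{A,B}(w)+\rr_{A,B}(w+\ell)\ge|A|+|B|-\ell-2\ge2t$. This proves the first assertion. It follows that $|D|+1\ge|D\cap[0,\ell]|+|D\cap[\ell,2\ell]|=\ell+1+|W|$.
\end{proof}

\begin{claim}\label{claimC}
Every left gap is smaller than every right gap.
\end{claim}

\begin{proof}[Proof of \ref{claimC}]
Otherwise, choose a right gap $v$ and a left gap $u>v$ with $u-v$ minimal. Then $[v+1,u-1]\subseteq W$. Put $z:=|[v+1,u-1]\setminus B|$. Adding \eqref{left} and \eqref{right} gives
\[
2t-2\ge|A|+|B|+|B\cap[v,u]|-(\ell+2+u-v)\ge|A|+|B|-\ell-z-3.
\]
Together with \ref{claimB} and \eqref{Wbig}, this yields
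\[
\sigma_t(A,B)\ge|D|\ge\ell+z+|B|-4t+2\ge|A|+2|B|-6t+1,
\]
contrary to \eqref{adm}.
\end{proof}

Let $u$ be the largest left gap, or $-1$ if there is none. Let $v$ be the smallest right gap, or $\ell+1$ if there is none. Then $u<v$, and $D$ contains $[u+1,v+\ell-1]$, which has length $L:=\ell+v-u-1$. Each of $A$ and $B$ has at most $v-u-1$ elements strictly between $u$ and $v$. So \eqref{left} and \eqref{right} give
\[
2t-2\ge|A|+|B|-2(v-u-1)-(u+1)-(\ell-v+1)=|A|+|B|-L-1.
\]
Hence $L\ge|A|+|B|-2t+1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainZ}]
We may assume $g=g_t(A,B)$. The pair is admissible, so let $d$, $A_0$, $B_0$ and $\lambda$ be given by Proposition \ref{longAP}. The progression found there has length
\[
L:=|A_0|+|B_0|-6t+5\ge|A|+|B|-7t+6,
\]
and we take it as $P$. By symmetry, it remains to construct $P_A$.

Translate $A_0$ and $B_0$ and divide by $d$, so that $P$ becomes an interval. Write $A_0=\{x_1<\dots<x_m\}$ and $q:=t-\lambda\ge1$. Set
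\[
x_i':=x_{m-q+i}\quad\text{for }i\in[1,q],\qquad x_i':=x_{m+1-i}\quad\text{for }i\in[q+1,t].
\]
Thus $x_1',\dots,x_t'$ are the $t$ largest elements of $A_0$ in some order. We have $x_i'-x_i=j_i+h_i$, where $j_i\le m-1$ is the difference of the two indices and $h_i=|[x_i,x_i']\setminus A_0|$. Since $\sum_ij_i=t(m-t)$, Proposition \ref{count} and \eqref{gzero} give
\[
\sum_{i=1}^t\min\{h_i,\ L-j_i\}\le t\,g_t(A_0,B_0)\le qg-4\lambda t\le q(g-4\lambda).
\]
Here $L-j_i\ge|B_0|-6t+6$. This is positive because $(A_0,B_0)$ is admissible, and it exceeds $g-4\lambda$ because $|B_0|\ge g+6t-\lambda$. So every term of the sum is nonnegative, and $h_i\le g$ for some $i\in[1,q]$.

Let $P_A$ be the progression corresponding to $[x_i,x_i']$. It has $h_i\le g$ terms outside $A$. It omits $q-1$ elements of $A_0$ and at most $\lambda$ other elements of $A$, which is at most $t-1$ in all.
\end{proof}

\section{Proof of the Result Modulo a Prime}

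Besides the Pl\"unnecke--Ruzsa inequalities \cite{Nat}, we need two results on ordinary sumsets.

\begin{theorem}[Freiman {\cite[Theorem 2.11]{Nat}}]\label{F24}
If $S\subseteq C_p$ with $|S|\le p/35$ and $|S+S|\le2.4|S|-3$, then $S$ lies in a progression of length at most $|S+S|-|S|+1$.
\end{theorem}

\begin{theorem}[Green and Ruzsa \cite{GR}]\label{GRthm}
For each $M$ there is $c(M)>0$ such that every $U\subseteq C_p$ with $|U+U|\le M|U|$ and $|U|\le c(M)p$ lies in a progression of length at most $p/2$.
\end{theorem}

Two subsets of $C_p$ \emph{rectify} if they lie in progressions of common difference whose lengths add up to at most $p+1$. Identifying these progressions with intervals of integers preserves all representation numbers. So Theorem \ref{mainZ} holds for such pairs. Our task is to make $A$ and $B$ rectify by deleting $O(t)$ elements without increasing the excess.

We use a counting version of the trios of \cite{BDM}. For $X,\,Y,\,Z\subseteq C_p$, let $N$ be the number of solutions of $x+y+z=0$ in $X\times Y\times Z$, and put
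\[
\gamma_t=\gamma_t(X,Y,Z):=\frac Nt+p+t-|X|-|Y|-|Z|.
\]
The \emph{degree} of $x\in X$ is $\rr_{Y,Z}(-x)$, and similarly for $Y$ and $Z$. Deleting an element of degree $e$ adds $1-e/t$ to $\gamma_t$. Directly from the definition,
\begin{equation}\label{basic}
p-|X|-|Y|-|Z|\le\gamma_t-t\qquad\text{and}\qquad\gamma_T\le\gamma_t+T-t\quad\text{for }T\ge t.
\end{equation}
Taking $D=C_p\setminus(-Z)$ in \eqref{dual} shows that
\begin{equation}\label{pairtriple}
g_t(X,Y)\le\gamma_t(X,Y,Z),\quad\text{with equality if }-Z=C_p\setminus(X+_tY).
\end{equation}
We also have
\begin{equation}\label{nonneg}
\gamma_t(X,Y,Z)\ge0\quad\text{whenever }|X|,\,|Y|,\,|Z|\ge t.
\end{equation}
For $|X|+|Y|-t\le p$, this follows from Pollard's Theorem. Otherwise, the bound $N\ge|Z|(|X|+|Y|-p)$ gives $t\gamma_t\ge(|Z|-t)(|X|+|Y|-p-t)\ge0$.

For an integer $T\ge1$ and a real $\gamma\ge0$, call a triple \emph{$(T,\gamma)$-regular} if $\gamma_T\le\gamma$, every degree is less than $T$, and each of the three sets has at least $\gamma+20T$ elements.

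\begin{proposition}\label{clean}
Let $\gamma\ge0$, and consider a triple with $\gamma_t\le\gamma$ whose sets have at least $\gamma+100t$ elements each. By deleting at most $50t$ elements in total, we can obtain a triple that still has $\gamma_t\le\gamma$ and is $(T,\gamma')$-regular for some $T$ and $\gamma'$ with $\gamma'+T\le\gamma+3t$.
\end{proposition}

\begin{proof}
Repeatedly delete an element of largest degree, stopping when all degrees are at most $t$ or when $50t$ elements have been deleted. Let $u$ be the maximum of $t$ and the remaining degrees. If $u>t$, then $50t$ elements were deleted, each of degree at least $u$ at the time. So in all cases the new triple has
\[
0\le\gamma_t\le\gamma'':=\gamma-50(u-t),
\]
the first inequality by \eqref{nonneg}. Take $T=u+1$ and $\gamma'=\gamma''+u$. Then $\gamma_T\le\gamma'$ by \eqref{basic}, and $\gamma'+T\le\gamma+2t+1$. Each set retains at least $\gamma+50t=\gamma'+49u\ge\gamma'+20T$ elements.
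\end{proof}

\begin{proposition}\label{propagate}
Let $(X,Y,Z)$ be $(T,\gamma)$-regular. Suppose two of the sets rectify after the deletion of at most $T$ elements in total. Then any two of the sets rectify, and each $V\in\{X,Y,Z\}$ lies in a progression of length at most $|V|+\gamma+8T$.
\end{proposition}

\begin{proof}
Say the two sets are $X$ and $Y$. After the deletion, their excess at level $T$ is at most $\gamma+T$ by \eqref{pairtriple}, so Theorem \ref{mainZ} applies at that level. Dilate so that the resulting progressions are intervals. We obtain $X^*\subseteq X$ with $|X\setminus X^*|\le2T$ lying in an interval of length at most $|X|+\gamma+T$, and similarly $Y^*\subseteq Y$. We also obtain an interval of length at least $|X|+|Y|-8T$ in $X+_TY$. Since all degrees are less than $T$, the set $-Z$ avoids this interval. Hence $Z$ lies in an interval of length at most $p-|X|-|Y|+8T$.

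As $|Y|\ge\gamma+9T$, these intervals rectify the pair $(X^*,Z)$, whose excess is at most $\gamma+2T$. Apply Theorem \ref{mainZ} to it. If the resulting difference were at least $2$, then counting the elements of $X^*$ in the progression would give $2(|X|-3T)-1\le|X|+\gamma+T$, contrary to $|X|\ge\gamma+20T$. So $X+_TZ$ contains an interval of length at least $|X|+|Z|-9T$, and $-Y$ avoids it. The same reasoning applies to $(Y^*,Z)$.

Thus each $V\in\{X,Y,Z\}$ lies in an interval of length at most
\[
p-|X|-|Y|-|Z|+|V|+9T\le|V|+\gamma+8T,
\]
where we used \eqref{basic}. Using the left side for one set and the right side for another, we see that the two lengths add up to at most $p-|V'|+\gamma+17T\le p$, where $V'$ is the third set.
\end{proof}

\begin{proposition}\label{sparse}
There is an absolute constant $\eta\in(0,\frac1{10}]$ such that, in every $(T,\gamma)$-regular triple having a set of size at most $\eta p$, two of the sets rectify.
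\end{proposition}

\begin{proof}
Let $k:=|X|\le|Y|\le|Z|$, so that $\gamma+20T\le k\le\eta p$. By \eqref{basic}, we have $|Z|\ge p/4$. All implied constants below are absolute and independent of $\eta$.

\smallskip
\textbf{Case 1.} $|Y|\le2^{44}k$.

Let $D=C_p\setminus(-Z)$, so that $|D|=O(k)$ by \eqref{basic}. Fix $(x,y)\in X\times Y$. All degrees are less than $k/20$, so at least half of the pairs $(x',y')\in X\times Y$ have all three terms of
\[
x+y=(x+y')-(x'+y')+(x'+y)
\]
in $D$. Distinct pairs give distinct triples of terms. Hence $|X+Y|\le2|D|^3/k^2=O(k)$. By the Pl\"unnecke--Ruzsa inequalities, $U:=X+Y$ satisfies $|U+U|=O(|U|)$. If $\eta$ is small enough, Theorem \ref{GRthm} places $U$ in a progression of length at most $p/2$. Since $U$ contains translates of $X$ and $Y$, these sets rectify.

\smallskip
\textbf{Case 2.} $|Y|>2^{44}k$.

The function $f(w):=|(Z+w)\setminus Z|$ is even and subadditive. For $x\in X$, the set $x+Z$ meets $-Y$ in fewer than $T$ points. Consequently $m:=\min\{|Z|,\,p-|Z|\}\ge|Y|-T\ge2^{43}k$. It also follows, using \eqref{basic}, that
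\begin{equation}\label{periods}
f(x-x')\le p-|Y|-|Z|+2T\le2k\qquad\text{for all }x,\,x'\in X.
\end{equation}

The number $m-f(w)$ is the size of the intersection of a set of size $m$ (either $Z$ or its complement) with its translate by $w$. These numbers add up to $m^2$, so at most $4m/3<p$ elements $w$ have $f(w)\le m/4$. Suppose that $f\le s$ on a set $S$, where $1\le s\le m/4$. Then $f\le m/4$ on the $\lfloor m/(4s)\rfloor$-fold sumset of $S$. The Cauchy--Davenport Theorem gives $\frac m{8s}(|S|-1)\le\frac43m$, and so $|S|\le12s$.

Put $S_0=X-X$ and $S_{i+1}=S_i+S_i$. By \eqref{periods}, we have $f\le2^{i+1}k$ on $S_i$, whence
\[
20\le k\le|S_i|\le24\cdot2^ik\qquad\text{for }i\in[0,40].
\]
Since $1.1^{40}>24$, some $i<40$ has $|S_{i+1}|\le2.2|S_i|\le2.4|S_i|-3$. For small $\eta$, Theorem \ref{F24} applies to $S_i$. After a dilation, $S_i$ therefore lies in an interval of length $\ell\le\frac54|S_i|=O(k)$. As $S_i$ contains a translate of $X$, we have $X\subseteq x_0+[0,\ell-1]$ for some $x_0$.

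By the Pigeonhole Principle, every integer $w$ with $|w|\le\ell/2$ belongs to $S_i-S_i=S_{i+1}$. Subadditivity now gives $f(w)=O(k)$ for $|w|\le2\ell$, and so
\[
\sum_{z\in Z}\bigl|(z+[0,2\ell-1])\setminus Z\bigr|=\sum_{w=0}^{2\ell-1}f(w)=O(k^2).
\]
Since $|Z|\ge p/4$, for small $\eta$ there is $z_0$ such that $Z$ omits at most $k/2$ elements of $z_0+[0,2\ell-1]$. Every $v\in x_0+z_0+[\ell-1,2\ell-1]$ then has $\rr_{X,Z}(v)\ge k/2\ge T$, so $-v\notin Y$. Thus $Y$ misses $\ell$ consecutive residues, and $X$ and $Y$ rectify.
\end{proof}

When all three sets are large, we shrink one of them by intersecting it with its translates. This device goes back to Kemperman, and it is used for popular sums in \cite{Tao}.

\begin{proposition}\label{dense}
There is an absolute constant $\varepsilon_0>0$ such that, in every $(T,\gamma)$-regular triple with $\gamma+T\le\varepsilon_0p$, any two of the sets rectify.
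\end{proposition}

\begin{proof}
Let $|X|\le|Y|\le|Z|$. By Propositions \ref{sparse} and \ref{propagate}, we may assume $|X|>\eta p$. We take $\varepsilon_0$ sufficiently small in terms of $\eta$; note that $p\ge1/\varepsilon_0$. By \eqref{nonneg}, we have $0\le2\gamma_{2T}=\gamma_T+p+3T-|X|-|Y|-|Z|$. Hence
\begin{equation}\label{total}
|X|+|Y|+|Z|\le p+\tfrac12\eta^2p.
\end{equation}

Starting from $(X_0,Y_0)=(X,Y)$, we construct pairs $(X_j,Y_j)$ with $X_j\subseteq X$ and $Y_j\supseteq Y$. Suppose $|X_j|>\eta p$. We claim that some $w$ satisfies
\[
\tfrac12\eta|X_j|\le|X_j\cap(X_j+w)|\le0.9|X_j|.
\]
If not, then the set of $w$ for which the intersection has more than $0.9|X_j|$ elements is closed under addition, so it equals $C_p$ or $\{0\}$. The sizes of all the intersections add up to $|X_j|^2$. The first alternative thus gives $|X_j|>0.9p$, contrary to \eqref{total}. The second gives $|X_j|\le1+\frac12\eta p$, contrary to $|X_j|>\eta p$.

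For such a $w$, put
\begin{align*}
X_{j+1}&=X_j\cap(X_j+w),&Y_{j+1}&=Y_j\cup(Y_j-w),\\
X^+&=X_j\cup(X_j+w),&Y^-&=Y_j\cap(Y_j-w).
\end{align*}
Each pair $(x,y)$ occurs in $X_{j+1}\times Y_{j+1}$ and $X^+\times Y^-$, taken together, at most as often as in $X_j\times Y_j$ and $(X_j+w)\times(Y_j-w)$. Therefore
\[
\gamma_T(X_{j+1},Y_{j+1},Z)+\gamma_T(X^+,Y^-,Z)\le2\gamma_T(X_j,Y_j,Z).
\]
By \eqref{total}, we have $|X^+|+|Z|\le2|X|-\frac12\eta^2p+|Z|\le p$. So the second term is nonnegative by \eqref{pairtriple} and Pollard's Theorem. After at most $j_0$ steps, where $j_0$ depends only on $\eta$, we reach a pair with
\[
\tfrac12\eta^2p\le|X_j|\le\eta p\qquad\text{and}\qquad\gamma_T(X_j,Y_j,Z)\le2^{j_0}\gamma.
\]

Apply Proposition \ref{clean} at level $T$ to $(X_j,Y_j,Z)$, followed by Propositions \ref{sparse} and \ref{propagate}. This produces a progression $I$ with $|Z\setminus I|\le50T$ and $|I\setminus Z|\le8(2^{j_0}\gamma+3T)$. Both quantities are at most $e:=\lceil2^{j_0+7}(\gamma+T)\rceil$. After a dilation, $I$ is an interval. Since $\varepsilon_0$ is small, \eqref{basic} shows that the original triple $(X,Y,Z)$ is $(e,\gamma+e)$-regular.

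By averaging, some interval of length $|I|$ contains at least $|X||I|/p\ge4e$ elements of $X$. Let $x^*$ be a median of these elements. Every interval of length $|I|$ containing $x^*$ contains all of them on one side of $x^*$, and hence at least $2e$ elements of $X$. So there are $|I|$ consecutive residues $v$ with
\[
\rr_{X,Z}(v)\ge|X\cap(v-I)|-e\ge e.
\]
None of them lies in $-Y$. Thus $Y$ and $Z\cap I$ rectify, and Proposition \ref{propagate}, applied at level $e$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainp}]
Take $\varepsilon=\varepsilon_0/2$ and $K=\max\{100,\,6/\varepsilon_0\}$. Let $-Z=C_p\setminus(A+_tB)$. Then $|Z|\ge p-\sigma_t(A,B)\ge g+Kt$, and $\gamma_t(A,B,Z)\le g$ by \eqref{pairtriple}.

By Proposition \ref{clean}, deleting at most $50t$ elements gives a $(T,\gamma')$-regular triple $(A',B',Z')$ with $\gamma_t(A',B',Z')\le g$ and $\gamma'+T\le g+3t\le\varepsilon_0p$. By Proposition \ref{dense}, the sets $A'$ and $B'$ rectify. They satisfy $g_t(A',B')\le g$ and $|A'|,\,|B'|\ge g+6t$. Theorem \ref{mainZ}, applied to $A'$ and $B'$, now gives the required progressions.
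\end{proof}

\subsection{Further Possibilities}\label{sec-further}

The following examples show which parts of the two theorems are optimal.

For an integer $g\ge0$ and $m\ge g+6t$, let $A=[1,m]\cup[m+g+1,2m+g]$ and $B=[1,m]$. The excess is exactly $g$, and every progression containing all but $t-1$ elements of $A$ has at least $g$ terms outside $A$. So the bound $g$ is sharp.

Next, let $B=[1,n]$ with $n\ge6t^2$, and obtain $A$ from $B$ by adding $t-1$ very distant elements. The excess is $(t-1)(n-t)/t\le n-6t$, and the added elements must all be discarded. So the bound $t-1$ in Theorem \ref{mainZ} is sharp.

For the size condition, let $t$ be even, and let $A=B=[1,m]+\{0,M\}$ with $m\ge2t$ and $M$ very large. With $n=2m$, we have
\begin{equation}\label{twoint}
\sum_{i=1}^t|A+_iB|=3tn-\tfrac52t^2,
\end{equation}
and the conclusion of Theorem \ref{mainZ} fails. Hence $6t$ cannot be replaced by $\frac32t$.

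Finally, let $Z=[1,n]$ with $n\ge t$, and let $B=[1,m]+\{0,3m\}$ with $m$ much larger than $n$. View these sets modulo a very large prime, and let $-A=C_p\setminus(B+_tZ)$. By \eqref{pairtriple}, inequality \eqref{hyp} holds with $g=n-t$. We have $|A|+|B|+2g=p+2t-2$, and the conclusion of Theorem \ref{mainp} fails for $B$. So the density condition in that theorem is necessary up to $O(t)$.

Three questions are not settled here. The first is whether $|A|,\,|B|>g+\frac32t$ suffices in Theorem \ref{mainZ}; for $t=1$, Theorem \ref{classical} gives this up to a single exceptional value of $g$, and in general one should allow a bounded additive correction. The second is whether $51t$ can be replaced by $t-1$ in Theorem \ref{mainp}. The third is whether the restriction $g\le\varepsilon p$ can be removed. For $t=1$, this amounts to the $3k-4$ conjecture modulo a prime \cite{Gry3}, up to additive constants.

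\section{An Application to Restricted Sumsets}

For $\Gamma\subseteq A\times B$, let $A+_\Gamma B:=\{a+b:\ (a,b)\in\Gamma\}$.

\begin{theorem}\label{restricted}
Let $A,\,B\subseteq\Z$ be finite with $|A|\ge|B|$. Let $\Gamma\subseteq A\times B$ omit at most $N$ pairs, where $N$ is real and $1\le N\le|B|^2$. If
\[
|A+_\Gamma B|\le|A|+2|B|-9\sqrt N,
\]
then there are progressions $P_A$ and $P_B$ of common difference such that, for $X\in\{A,B\}$,
\[
|X\setminus P_X|<\sqrt N\qquad\text{and}\qquad|P_X\setminus X|\le|A+_\Gamma B|-|A|-|B|+3\sqrt N.
\]
\end{theorem}

\begin{proof}
Let $t=\lfloor\sqrt N\rfloor\ge\frac12\sqrt N$ and $g=|A+_\Gamma B|-|A|-|B|+3\sqrt N$. By Pollard's Theorem and \eqref{dual},
\[
0\le g_t(A,B)\le|A+_\Gamma B|+\frac Nt-|A|-|B|+t\le g.
\]
The hypothesis gives $g+6t\le|B|$, so Theorem \ref{mainZ} applies.
\end{proof}

Suppose $|A|=|B|=n$ and $|\Gamma|\ge(1-\delta)n^2$ with $\delta n^2\ge1$. If $|A+_\Gamma B|\le(3-9\sqrt\delta)n$, then Theorem \ref{restricted} gives progressions of length at most $|A+_\Gamma B|-(1-3\sqrt\delta)n$ containing at least $(1-\sqrt\delta)n$ elements of $A$ and $B$, respectively. Thus \cite[Theorem 1.1]{SX} holds with $\frac{3+\sqrt5}{2}$ replaced by $3$, as its authors expected. A loss of order $\sqrt N$ in the hypothesis cannot be avoided: take the sets in \eqref{twoint}, and let $\Gamma$ consist of the pairs whose sum is $t$-popular.

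\end{document}
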